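# The Price of Fair PCA with Many Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fair principal component analysis seeks one rank-$r$ subspace that serves $G$ groups well. Its Fantope relaxation is exact under an eigengap condition, but in general the relaxed solution is not a projector. The best known lossless remedy uses about $\sqrt{2G}$ extra dimensions. We determine how many are needed, up to universal constants. First, every point of the Fantope can be rounded in randomized polynomial time to a projector of rank $r+O(G^{1/4})$ without increasing the reconstruction risk of any group. If risks may grow by a factor $1+\varepsilon$, then $O\{\varepsilon^{-1}\log(e+G\varepsilon^4)\}$ extra dimensions suffice. Second, for every $\varepsilon$ below a universal constant, the smaller of these two bounds is optimal. No rounding does better, and no polynomial-time algorithm does better against the best rank-$r$ projector unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Third, we find the sharp order of the lossless price for every pair $(r,G)$. The upper bounds hold for arbitrary covariance matrices and yield an oracle inequality for fairness-regularized PCA that requires no eigengap.

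## 1. Introduction

Principal component analysis (PCA) summarizes a population by the subspace with the smallest average reconstruction error. When the population consists of groups with different covariance matrices, that subspace can serve some groups poorly. Fair PCA therefore gives weight to the worst-served group. The resulting problem is nonconvex, and it is usually relaxed by replacing the rank-$r$ projectors with their convex hull, the Fantope. A point of the Fantope need not describe a subspace. This leads to two questions. How many dimensions must an actual subspace have to serve every group as well as the relaxed solution does? Can an efficient method that avoids the relaxation use fewer?

The first question goes back to Samadi et al. (2018), who introduced the reconstruction-regret criterion and showed that $G-1$ extra dimensions suffice for $G$ groups. Tantipongpipat et al. (2019) lowered this price to $\lfloor\sqrt{2G+1/4}-3/2\rfloor$ by extending the extreme-point bounds of Barvinok (1995) and Pataki (1998). They also showed that the relaxation can be inexact for three groups, and that the problem without extra dimensions is NP-hard. Li and Xie (2023) obtained the same bound in a general theory of low-rank spectral optimization. Both papers show that their general rank bounds are tight for extreme points. For worst-group reconstruction error, Song et al. (2024) gave a polynomial-time algorithm with output rank $O(r\log\log r\,\log^2p)$ in ambient dimension $p$. Its approximation factor grows with $r$, $p$ and $G$.

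Statistical work on these criteria includes Wang et al. (2025) and Fries et al. (2026). Our starting point is the paper of Xu, Yang and Wood (2026), who penalize aggregate risk by worst-group regret. They prove that the relaxation is exact when a dual-optimal effective covariance has an eigengap, and they base their subspace estimation theory on this condition. When it fails, their estimator may be a fractional matrix.

We study the general case and make three contributions.

The first is a rounding theorem. Every point of the Fantope is matched, for all groups simultaneously, by a projector with $O(G^{1/4})$ extra dimensions. This passes the square-root barrier by using two facts that extreme-point counting ignores: covariance matrices are positive semidefinite, and a group's risk only needs an upper bound. The theorem also gives a $(1+\varepsilon)$-approximation of the optimal worst-group risk with rank $r+O(\varepsilon^{-1}\log G)$.

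The second is a matching lower bound, for lossless rounding and for every sufficiently small $\varepsilon>0$. It holds unconditionally against the relaxation. It also holds, as NP-hardness under randomized reductions, against the best rank-$r$ projector. The computational price of Fair PCA is thus $\Theta(G^{1/4})$ extra dimensions.

The third is the sharp dependence of lossless rounding on the target rank. The price rises from order $\log G/\log\log G$ at $r=1$ to order $G^{1/4}$ at $r\ge\sqrt G$.

Section 2 sets up the problem. Sections 3 and 4 state the upper and lower bounds. Section 5 treats the dependence on $r$ and estimation from data, and Section 6 discusses what remains open. All proofs are in the Supplementary Material that follows the references.

## 2. Fair PCA and the Rounding Problem

### 2.1 Reconstruction criteria

Let $\Sigma_1,\dots,\Sigma_G$ be positive semidefinite $p\times p$ matrices, with $G\ge2$, and let $1\le r<p$. Write $\mathcal P_r$ for the set of rank-$r$ orthogonal projectors, and let
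$$
\mathcal C=\{H=H^\top:0\preceq H\preceq I\},\qquad \mathcal F_r=\{H\in\mathcal C:\operatorname{tr}H=r\}.
$$
For $H\in\mathcal C$, the risk of group $a$ is $R_a(H)=\operatorname{tr}\{(I-H)\Sigma_a\}$. Its benchmark is $R_a^\star=\min_{P\in\mathcal P_r}R_a(P)$. Given nonnegative weights $q_a$ summing to one, the aggregate risk, worst-group risk and worst-group regret are
$$
R=\sum_aq_aR_a,\qquad R_{\max}=\max_aR_a,\qquad B=\max_a(R_a-R_a^\star).
$$
Samadi et al. (2018) minimize $B$, Song et al. (2024) minimize $R_{\max}$, and Xu, Yang and Wood (2026) minimize $R+\lambda B$. The benchmarks always refer to rank $r$, even when a criterion is evaluated at a larger projector.

### 2.2 Relaxation and covering projectors

Minimizing any of these criteria over the Fantope $\mathcal F_r$ is a semidefinite program. Its value is at most the minimum over $\mathcal P_r$. We write $V(\lambda)=\min_{\mathcal F_r}(R+\lambda B)$.

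We say that $H'$ *covers* $H$ if
$$
\operatorname{tr}(H'\Sigma_a)\ge\operatorname{tr}(H\Sigma_a),\qquad a=1,\dots,G.
$$
Then $H'$ is at least as good as $H$ under every criterion that is nondecreasing in the group risks.

Throughout, $c$ and $C$ denote positive universal constants that may change between occurrences. In the upper bounds, *polynomial time* means an expected number of operations polynomial in $p$ and $G$. We count spectral decompositions and semidefinite programs of polynomial size as polynomial-time operations, and we do not track numerical precision.

## 3. Rounding with Few Extra Dimensions

For $0<\varepsilon\le1$, define
$$
\kappa(G,\varepsilon)=\min\Big\{G^{1/4},\ \frac{\log(e+G\varepsilon^4)}{\varepsilon}\Big\},\qquad \kappa(G,0)=G^{1/4}.
$$

**Theorem 1 (Rounding).** *For every $H\in\mathcal C$ and $\varepsilon\in[0,1]$, one can compute in randomized polynomial time an orthogonal projector $P$ such that*
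$$
\operatorname{rank}P\le\operatorname{tr}H+C\kappa(G,\varepsilon),\qquad R_a(P)\le(1+\varepsilon)R_a(H)\quad\text{for all }a.
$$
*In particular, every $H\in\mathcal F_r$ is covered by a projector of rank at most $r+CG^{1/4}$.*

Applying the theorem to a relaxed optimizer gives the following.

**Corollary 1 (Fair PCA without an eigengap).** *In randomized polynomial time one can compute:*

1. *for any $\lambda\ge0$, a projector $P$ of rank at most $r+CG^{1/4}$ with $R(P)+\lambda B(P)\le V(\lambda)$, and likewise for the criteria $B$ and $R_{\max}$;*
2. *for any $\varepsilon\in(0,1]$, a projector $P$ of rank at most $r+C\varepsilon^{-1}\log G$ with $R_{\max}(P)\le(1+\varepsilon)\min_{\mathcal P_r}R_{\max}$.*

A simple case explains the exponent $1/4$. Extreme-point counting leaves $m\approx\sqrt G$ fractional eigenvalues. Suppose they all equal $1/2$, and consider a group concentrated on one unit vector in their span. A random subspace of dimension $m/2+k$ captures variance $1/2+k/m$ on average, with fluctuations of order $m^{-1/2}$. The surplus matches the fluctuations when $k\approx\sqrt m\approx G^{1/4}$.

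The proof must also handle arbitrary spectra and avoid the logarithm that a union bound would cost. It repeatedly selects a block of comparable eigenvalues and perturbs $H$ on that block. The perturbation is large in Frobenius norm but nearly orthogonal to every $\Sigma_a$. Adding a small multiple of the identity then compensates all groups at once. A concave spectral potential measures progress and bounds the total trace added.

The perturbation comes from the partial-coloring method of Spencer (1985), in the geometric form of Gluskin (1989) and Giannopoulos (1997). We compute it by the Gaussian projection of Rothvoss (2017). Paying to repair discrepancy errors in covering constraints is an idea from bin packing (Rothvoss, 2013). The final step uses Gaussian sampling, as in So, Ye and Zhang (2008) and Halko, Martinsson and Tropp (2011).

## 4. Optimality and Computational Hardness

Let $J$ denote any one of $R_{\max}$, $B$, or $R+\lambda B$ with a fixed rational $\lambda\ge1$. An instance consists of $r$, the covariance matrices and the weights.

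**Theorem 2 (Matching lower bounds).** *There is a universal $c>0$ with the following property. Suppose that $\varepsilon$ and the integer $k\ge0$ satisfy*
$$
0\le\varepsilon\le c,\qquad k+1\le c\,\kappa(G,\varepsilon).\tag{4.1}
$$

1. *There is an instance with $G$ groups in which every projector $P$ of rank at most $r+k$ has $J(P)>(1+\varepsilon)\min_{\mathcal F_r}J$.*
2. *Let $\varepsilon(G)\in\mathbb Q$ and $k(G)$ be computable in time polynomial in $G$ and satisfy (4.1) for all large $G$. Suppose that, on every rational instance, a randomized polynomial-time algorithm returns with probability at least $2/3$ a rational projector $P$ such that*
$$
\operatorname{rank}P\le r+k(G),\qquad J(P)\le\{1+\varepsilon(G)\}\min_{\mathcal P_r}J.
$$
*Then $\mathrm{NP}\subseteq\mathrm{BPP}$.*

At $\varepsilon=0$, Theorems 1 and 2 give the price $\Theta(G^{1/4})$ for all three criteria. The lower bound keeps this order at $\varepsilon=G^{-1/4}$, so it is not an effect of numerical precision. For worst-group risk, the two theorems determine the entire trade-off between rank and accuracy on $0\le\varepsilon\le c$.

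The reduction starts from 2-2 set splitting, as do the discrepancy hardness results of Charikar, Newman and Nikolov (2011) and Spielman and Zhang (2022). Most of its groups are random sign tests, a device used for subspace approximation by Deshpande, Tulsiani and Vishnoi (2011). Here the discarded subspace has a dimension $t$ that we may choose. If that subspace encodes a valid splitting, every test has risk exactly one. If the instance is far from splittable, the test risks must fluctuate at scale $t^{-1/2}$, while $k$ extra dimensions lower their mean by only $k/t$.

## 5. Dependence on the Target Rank and Estimation

### 5.1 The lossless price for every rank

Put $\bar r=\min(r,\sqrt G)$ and $\ell=\log(eG/\bar r^2)$, and define
$$
\pi(r,G)=\sqrt{\bar r\ell}+\frac{\ell}{\log(2+\ell/\bar r)}.
$$
This quantity is at most $C\min(G^{1/4},\,r+\log G)$. Its order is as follows.

| Target rank | Order of $\pi(r,G)$ |
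|---|---|
| $r\le\log G$ | $\log G\,/\log(2+r^{-1}\log G)$ |
| $\log G\le r\le\sqrt G$ | $\sqrt{r\log(eG/r^2)}$ |
| $r\ge\sqrt G$ | $G^{1/4}$ |

**Theorem 3 (Sharp dependence on $r$ and $G$).**

1. *Every $H\in\mathcal C$ with $\operatorname{tr}H\le r$ is covered by a projector of rank at most $\operatorname{tr}H+C\pi(r,G)$, computable in randomized polynomial time.*
2. *For all $r$, $G$ and every integer $1\le k\le c\,\pi(r,G)$, there is an instance with these values of $r$ and $G$ in which every projector $P$ of rank at most $r+k$ has $B(P)>\min_{\mathcal F_r}B$.*

Part 1 is also useful when no extra dimension is allowed. If $C\pi(r,G)<r$, apply it to $\{1-C\pi(r,G)/r\}H$ with $H\in\mathcal F_r$. The result has rank at most $r$ and retains that fraction of each group's captured variance. For max-min variance, this improves the approximation ratio $1-O(\sqrt G/r)$ of Tantipongpipat et al. (2019). The new ratio tends to one as soon as $r/\log G\to\infty$.

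### 5.2 An oracle inequality

Let $\widehat\Sigma_a$ be positive semidefinite estimators, and put $e_n=\max_a\|\widehat\Sigma_a-\Sigma_a\|_{\rm op}$. Let $\widehat H_\lambda$ minimize the empirical version of $R+\lambda B$ over $\mathcal F_r$. Let $\widehat P_\lambda$ be its rounding from Theorem 3, computed with the matrices $\widehat\Sigma_a$.

**Corollary 2 (Estimation without an eigengap).** *The projector $\widehat P_\lambda$ has rank at most $r+C\pi(r,G)$, and*
$$
R(\widehat P_\lambda)+\lambda B(\widehat P_\lambda)\le V(\lambda)+C(1+\lambda)(r+\log G)\,e_n .
$$

Any simultaneous covariance bound, such as the sub-Gaussian bound in Xu, Yang and Wood (2026), can be substituted for $e_n$.

## 6. Discussion

The square-root bound for Fair PCA describes the extreme points of the relaxation. The number of extra dimensions that the problem requires is smaller, of order $G^{1/4}$. In the worst case, solving the relaxation and rounding it is optimal among efficient methods unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

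Our constants are large and have not been optimized, so the earlier bound remains preferable for few groups. For $\varepsilon>0$, Theorem 1 controls relative error in risks and not in regrets. Finally, Theorem 2 treats $r$ as part of the input. We do not know whether the lower bound of Theorem 3 is also a computational barrier when $r$ is small.

---

# Supplementary Material

## S.1 Overview and notation

Section S.2 proves Theorem 1, Section S.3 proves Theorem 2, and Section S.4 proves the results of Section 5. We write $|v|$ for the Euclidean norm of a vector. We use five published results.

**(F1)** Let $\mu$ be the standard Gaussian measure on a Euclidean space. If $K$ is a closed symmetric convex set and $S=\{x:|\langle v,x\rangle|\le u\}$, then $\mu(K\cap S)\ge\mu(K)\mu(S)$ (Khatri, 1967; Šidák, 1967).

**(F2)** If $g$ is standard Gaussian and $f$ is 1-Lipschitz, then $\mathbb P\{f(g)\le\mathbb Ef(g)-u\}\le e^{-u^2/2}$ for $u\ge0$. This is the Gaussian concentration inequality.

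**(F3)** If $\Gamma$ is a $p\times N$ standard Gaussian matrix, then $\mathbb E\|A\Gamma\|_{\rm op}\le\|A\|_F+\sqrt N\|A\|_{\rm op}$ (Halko, Martinsson and Tropp, 2011, Proposition 10.1).

**(F4)** Let $0<\alpha<1$, and draw at least $CD\alpha^{-2}$ independent points from any distribution on $\mathbb R^D$. With probability at least $0.9$, the sample meets every open half-space of probability at least $\alpha$. This is a weak form of the net theorem of Haussler and Welzl (1987).

**(F5)** A set-splitting instance is a family of four-element subsets of $n$ variables. A vector $x\in\{\pm1\}^n$ *splits* a set $S$ if $\sum_{i\in S}x_i=0$. The instance is *satisfiable* if some $x$ splits all its sets. It is *$\gamma$-unsatisfiable* if every $x$ leaves at least a fraction $\gamma$ of them unsplit. For some constant $\gamma>0$, distinguishing these two cases is NP-hard, even when each variable lies in at most three sets (Spielman and Zhang, 2022, Section 3, building on Guruswami, 2004).

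Define
$$
d(\theta)=\min(\theta,1-\theta),\qquad s(H)=\operatorname{tr}d(H),\qquad \omega(x)=\sqrt{\log(e+G/x^2)},\qquad \ell_0=\log(eG).
$$
The function $\omega$ is decreasing and at least one, and $\omega(x)^2\le2\ell_0$ for $x\ge1$. For all $x,u>0$,
$$
\omega(xu)\le\omega(x)\{1+2\log_+(1/u)\}^{1/2}.\tag{S.1}
$$

## S.2 Proofs for Section 3: Rounding with Few Extra Dimensions

### S.2.1 Two preliminary reductions

The first lemma is the Barvinok–Pataki argument, included for completeness.

**Lemma S1 (Extreme-point reduction).** *Every $H\in\mathcal C$ is covered by some $H'\in\mathcal C$, computable in polynomial time, with $\operatorname{tr}H'=\operatorname{tr}H$ and $s(H')\le\sqrt G$.*

*Proof.* Suppose $H$ has $m$ eigenvalues in $(0,1)$ and $m(m+1)/2>G+1$. Then some nonzero symmetric $X$, supported on the span of the corresponding eigenvectors, is orthogonal to $I,\Sigma_1,\dots,\Sigma_G$. Move $H$ along $X$ until another eigenvalue reaches $0$ or $1$. After at most $p$ such moves, $m^2\le2G+2\le4G$. At that point $s(H')\le m/2\le\sqrt G$. ∎

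**Lemma S2 (Gaussian sampling).** *Let $H\in\mathcal C$ and $s\ge\max\{1,s(H)\}$. One can compute in randomized polynomial time a projector covering $H$, of rank at most*
$$
\operatorname{tr}H+C\Big\{s+\frac{\ell_0}{\log(2+\ell_0/s)}\Big\}.
$$

*Proof.* Put $z=\ell_0/s$ and $N=\lceil C_1s\{1+z/\log(2+z)\}\rceil$. Since $1+z/\log(2+z)\ge c\sqrt{2+z}$, a large universal $C_1$ ensures $N\ge16es\sqrt{2+z}$ and
$$
(16es/N)^{N/2}\le(2+z)^{-N/4}\le e^{-C_1\ell_0/4}\le1/(4G).
$$

Let $P_1$ be the spectral projector of $H$ for the eigenvalues above $s/N$. Each eigenvalue $\theta>1/2$ satisfies $1=\theta+d(\theta)$, so there are at most $\operatorname{tr}H+s$ of them. At most $N$ eigenvalues lie in $(s/N,1/2]$. Hence $\operatorname{rank}P_1\le\operatorname{tr}H+s+N$. The remainder $H_0=(I-P_1)H$ satisfies
$$
\operatorname{tr}H_0\le s,\qquad\|H_0\|_{\rm op}\le s/N,\qquad H\preceq P_1+H_0.
$$

Let $Y=H_0^{1/2}\Gamma$, with $\Gamma$ as in (F3), and let $P_2$ project onto the column space of $Y$. Then $P_1+P_2$ is a projector of the required rank. By (F3) and Markov's inequality, $\|Y\|_{\rm op}\le4\sqrt s$ with probability at least $1/2$. On that event $P_2\succeq YY^\top/(16s)$.

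Fix a group with $\operatorname{tr}(H_0\Sigma_a)>0$. The ratio $Z_a=\operatorname{tr}(YY^\top\Sigma_a)/\operatorname{tr}(H_0\Sigma_a)$ is a convex combination of $\chi^2_N$ variables. Jensen's inequality gives $\mathbb Ee^{-uZ_a}\le(1+2u)^{-N/2}$ for $u>0$. Taking $u=N/(32s)$ yields
$$
\mathbb P(Z_a\le16s)\le(16es/N)^{N/2}\le1/(4G).
$$
So with probability at least $1/4$, $P_2$ covers $H_0$, and then $P_1+P_2$ covers $H$. Covering can be checked, and we resample until it holds. ∎

### S.2.2 A perturbation with small effect on every group

**Lemma S3 (Partial coloring).** *Let $S_1,\dots,S_G$ be positive semidefinite $m\times m$ matrices, where $m$ exceeds a universal constant. One can compute in randomized polynomial time a symmetric $W$ with*
$$
\operatorname{tr}W=0,\qquad\|W\|_{\rm op}\le1,\qquad\|W\|_F^2\ge2^{-10}m,\qquad|\operatorname{tr}(WS_a)|\le\frac{\omega(m)}{\sqrt m}\operatorname{tr}S_a\ \text{ for all }a.
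$$

*Proof.* Work in the space of traceless symmetric matrices with the Frobenius inner product. Its dimension is at least $m^2/2$. A standard Gaussian element $g$ is the traceless part of $(\Gamma+\Gamma^\top)/2$, where $\Gamma$ is $m\times m$ standard Gaussian. Thus $\mathbb E\|g\|_{\rm op}\le2\mathbb E\|\Gamma\|_{\rm op}\le4\sqrt m$. Define
$$
K=\{X:\|X\|_{\rm op}\le8\sqrt m,\ \ |\operatorname{tr}(XS_a)|\le5\omega(m)\operatorname{tr}S_a\text{ for all }a\}.
$$
The norm constraint holds for $g$ with probability at least $1/2$. The variable $\operatorname{tr}(gS_a)$ is centered normal, with standard deviation at most $\|S_a\|_F\le\operatorname{tr}S_a$. So the $a$th constraint fails with probability at most
$$
2e^{-12.5\,\omega(m)^2}\le2e^{-11.5}\min(1,m^2/G).
$$
Apply (F1) once for each group, and use $1-u\ge e^{-2u}$ on $[0,1/2]$. For large $m$,
$$
\mathbb P(g\in K)\ge\tfrac12\exp(-4e^{-11.5}m^2)\ge\exp(-10^{-4}m^2).
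$$

Let $f$ be the distance to $K$. By (F2), $\mathbb P(g\in K)\le\exp[-\{\mathbb Ef(g)\}^2/2]$, so $\mathbb Ef(g)\le m/70$. By the Markov and Chebyshev inequalities, with probability at least $1/2$ we have both $f(g)\le m/4$ and $\|g\|_F\ge m/2$. The nearest point $X\in K$ to $g$ then has $\|X\|_F\ge m/4$, and $W=X/(8\sqrt m)$ has the stated properties. Finding $X$ is a semidefinite program, and we resample until $\|X\|_F\ge m/4$. ∎

### S.2.3 The rounding walk

Define the potential $\Psi(H)=\operatorname{tr}\psi(H)$, where $\psi(\theta)=\sqrt{\theta(1-\theta)}$. Then $s(H)\le\Psi(H)\le p/2$.

For $b\in\{1/2,1/4,1/8,\dots\}$, consider the eigenvalues of $H$ with $b/2<d(\theta)\le b$. Separate those with $\theta\le1/2$ from those with $\theta>1/2$. We call the two corresponding spectral subspaces the *blocks of scale $b$*.

**Lemma S4 (One step).** *There is a universal $C_2\ge1$ with the following property. If $H\in\mathcal C$ has a block of scale $b$ and dimension $m\ge C_2\ell_0$, one can compute in randomized polynomial time an $H'\in\mathcal C$ covering $H$, with*
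$$
\operatorname{tr}H'-\operatorname{tr}H=\tfrac14b\,\omega(m)\sqrt m,\qquad s(H')-s(H)\le\operatorname{tr}H'-\operatorname{tr}H,
$$
$$
\Psi(H)-\Psi(H')\ge2^{-19}\sqrt b\,m.
$$

*Proof.* Let $A$ and $S_a$ be the compressions of $H$ and $\Sigma_a$ to the block. Put $\beta=\omega(m)/\sqrt m$. For large $C_2$, we have $\beta\le2^{-17}$ and Lemma S3 applies. Choose the sign of the resulting $W$ so that $\operatorname{tr}\{\psi'(A)W\}\le0$. Obtain $H'$ by replacing $A$ with $A+X$, where
$$
X=\tfrac b4(W+\beta I_m).
$$
Lemma S3 gives $\operatorname{tr}(XS_a)\ge0$ for all $a$, so $H'$ covers $H$. The trace increases by $b\beta m/4$, as claimed.

Since $\|X\|_{\rm op}\le b/2$, the spectra of $A$ and $A+X$ lie in a common interval. This interval is $(0,3b/2]$ for a lower block and $[1-3b/2,1)$ for an upper block. Hence $H'\in\mathcal C$. For a lower block, $s(A+X)\le\operatorname{tr}(A+X)=s(A)+\operatorname{tr}X$. For an upper block, $s(A+X)\le\operatorname{tr}(I-A-X)\le s(A)$.

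On the common interval, $\psi''=-1/(4\psi^3)\le-b^{-3/2}/8$. For eigenpairs $(\theta_i,v_i)$ of $A$ and $(\theta_j',v_j')$ of $A+X$, it follows that
$$
\psi(\theta'_j)\le\psi(\theta_i)+\psi'(\theta_i)(\theta'_j-\theta_i)-\frac{(\theta'_j-\theta_i)^2}{16\,b^{3/2}}.
$$
Multiplying by $\langle v_i,v'_j\rangle^2$ and summing over $i,j$ gives
$$
\Psi(H')-\Psi(H)\le\operatorname{tr}\{\psi'(A)X\}-\frac{\|X\|_F^2}{16\,b^{3/2}}.
$$
Every eigenvalue of $A$ has $\theta(1-\theta)\ge b/4$, so $\|\psi'(A)\|_{\rm op}\le b^{-1/2}$. Since $W$ is traceless, $\|X\|_F^2\ge2^{-14}b^2m$. The right side is therefore at most $\sqrt b\,m(\beta/4-2^{-18})\le-2^{-19}\sqrt b\,m$. ∎

**Proposition S1 (Cost of the walk).** *Let $H\in\mathcal C$ and $s\ge\max\{1,s(H)\}$. One can compute in randomized polynomial time a projector covering $H$, of rank at most*
$$
\operatorname{tr}H+C\{\sqrt s\,\omega(s)+\ell_0\}.
$$

*Proof.* Start from $H_0=H$, and write $x_i=\Psi(H_i)/11$. While $x_i>C_2\ell_0$, choose a block of $H_i$ that maximizes $b^{1/4}m$, and apply Lemma S4 to obtain $H_{i+1}$.

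*The steps are valid.* We have $\Psi(H_i)\le\sum_{\rm blocks}\sqrt b\,m$ and $\sum_{\rm blocks}b^{1/4}\le2\sum_{j\ge1}2^{-j/4}<11$. The chosen block therefore satisfies
$$
b^{1/4}m\ge x_i.\tag{S.2}
$$
In particular $m\ge x_i>C_2\ell_0$. Also $\sqrt b\,m\ge x_i^2/m\ge1/p$, so the walk stops after $O(p^2)$ steps.

*The added trace is small.* Let $T$ be the total increase in trace, and put $s_*=s+T$. Lemma S4 gives $s(H_i)\le s_*$ for all $i$. The chosen block contributes at least $bm/2$ to $s(H_i)$. Together with (S.2), this gives $b^{3/4}\le2s_*/x_i$. Using Lemma S4 and then (S.2),
$$
\frac{\operatorname{tr}H_{i+1}-\operatorname{tr}H_i}{x_i-x_{i+1}}\le C\,\frac{\sqrt b\,\omega(m)}{\sqrt m}\le C\,\frac{b^{5/8}\,\omega(x_i)}{\sqrt{x_i}}\le C\varphi(x_i),
$$
where
$$
\varphi(x)=\frac{\omega(x)}{\sqrt x}\min\{1,(s_*/x)^{5/6}\}.
$$
The function $\varphi$ is decreasing, so $\varphi(x_i)(x_i-x_{i+1})\le\int_{x_{i+1}}^{x_i}\varphi$. Sum over the steps, substitute $x=s_*u$, and apply (S.1):
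$$
T\le C\sqrt{s_*}\,\omega(s_*)\int_0^\infty\{1+2\log_+(1/u)\}^{1/2}\min(u^{-1/2},u^{-4/3})\,du .
$$
The integral is finite. Thus $T\le C\sqrt{s+T}\,\omega(s)$, which implies
$$
T\le C\{\sqrt s\,\omega(s)+\omega(s)^2\}\le C\{\sqrt s\,\omega(s)+\ell_0\}.
$$

*The final step.* The last iterate covers $H$ and has $s(H_i)\le\Psi(H_i)\le11C_2\ell_0$. Lemma S2 covers it by a projector at a further cost of $C\ell_0$. ∎

### S.2.4 Proof of Theorem 1

Apply Lemma S1, and then Proposition S1 with $s=\sqrt G$. Since $\omega(\sqrt G)\le2$ and $\ell_0\le CG^{1/4}$, this gives a covering projector of rank at most $\operatorname{tr}H+CG^{1/4}$.

It remains to attain the second term of $\kappa$ when $\varepsilon>0$. Let $H'=H-\varepsilon\,d(H)$. Because $0\preceq d(H)\preceq H$ and $d(H)\preceq I-H$, we have $H'\in\mathcal C$ and $R_a(H')\le(1+\varepsilon)R_a(H)$. The function $d$ is 1-Lipschitz, so $s(H')\le2s(H)$. With $s=\max\{1,s(H')\}$, it follows that
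$$
\operatorname{tr}H'=\operatorname{tr}H-\varepsilon s(H)\le\operatorname{tr}H+1-\varepsilon s/2.
$$
Proposition S1 gives a projector $P$ covering $H'$, with
$$
\operatorname{rank}P-\operatorname{tr}H\le C\sqrt s\,\omega(s)-\varepsilon s/2+C\ell_0 .
$$
Put $L=\log(e+G\varepsilon^4)=\omega(\varepsilon^{-2})^2$. If $s\ge\varepsilon^{-2}$, the first two terms are at most $C\sqrt{sL}-\varepsilon s/2\le C^2L/(2\varepsilon)$. If $s<\varepsilon^{-2}$, then (S.1) gives $\sqrt s\,\omega(s)\le2\sqrt L/\varepsilon\le2L/\varepsilon$. Finally, $\ell_0\le1+L+4\log(1/\varepsilon)\le6L/\varepsilon$. So $\operatorname{rank}P\le\operatorname{tr}H+CL/\varepsilon$. Return whichever of the two projectors has smaller rank. ∎

## S.3 Proofs for Section 4: Optimality and Computational Hardness

### S.3.1 A lower bound on an upper tail

**Lemma S5 (Fluctuations of a squared norm).** *For each $\eta>0$ there is $c_1\in(0,1)$ with the following property. Let $X_1,\dots,X_t$ be independent, symmetrically distributed random vectors with $|X_j|^2\le2$ and covariance matrices $T_j$. Suppose that*
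$$
\sum_jT_j=I,\qquad\sum_{j\ne j'}\operatorname{tr}(T_jT_{j'})\ge\eta t.
$$
*Then $z=\sum_jX_j$ satisfies, for every integer $1\le h\le c_1t$,*
$$
\mathbb P\big(|z|^2\ge\mathbb E|z|^2+c_1\sqrt{th}\big)\ge c_14^{-h}.
$$

*Proof.* Averaging over all subsets of the indices gives a set $A_0$ with
$$
\sum_{j\in A_0,\ j'\notin A_0}\operatorname{tr}(T_jT_{j'})\ge\eta t/4.
$$
Divide the remaining indices into possibly empty sets $A_1,\dots,A_h$, each of size at most $2t/h$. Put $z_l=\sum_{j\in A_l}X_j$, and let $\zeta_l=\langle z_0,z_l\rangle$ for $l\ge1$. Then $\sum_l\mathbb E\zeta_l^2\ge\eta t/4$.

For fixed $v$, independence and symmetry give
$$
\mathbb E\langle v,z_0\rangle^4\le3|v|^4+\sum_j\mathbb E\langle v,X_j\rangle^4\le5|v|^4.
$$
They also give $\mathbb E|z_l|^4\le12|A_l|^2$. Hence $\mathbb E\zeta_l^4\le240\,(t/h)^2$. Apply Hölder's inequality, in the form $\mathbb E|\zeta|\ge(\mathbb E\zeta^2)^{3/2}/(\mathbb E\zeta^4)^{1/2}$, to $\zeta_l$ with $l$ uniformly random. This gives
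$$
\sum_{l=1}^h\mathbb E|\zeta_l|\ge c_0\sqrt{th},
$$
where $c_0\in(0,1)$ depends only on $\eta$.

Let $\tau_l\in\{\pm1\}$ be the sign of $\zeta_l$, with $\tau_l=1$ when $\zeta_l=0$. Given $z_0$, the vectors $\tau_lz_l$ are independent. Their conditional means $m_l$ satisfy $|m_l|\le1$, because $\langle v,m_l\rangle\le\mathbb E|\langle v,z_l\rangle|\le|v|$. Hence
$$
\sum_{l\ne l'}\langle m_l,m_{l'}\rangle=\Big|\sum_lm_l\Big|^2-\sum_l|m_l|^2\ge-h.
$$
Define $D=|z_0+\sum_l\tau_lz_l|^2-\mathbb E|z|^2$. Expanding the square shows that, for $h\le c_0^2t$,
$$
\mathbb ED\ge2c_0\sqrt{th}-h\ge c_0\sqrt{th}.
$$

For each of the $2^h$ fixed sign patterns, $z_0+\sum_l\pm z_l$ has the law of $z$. Moreover, since $\operatorname{tr}I=\mathbb E|z|^2\le2t$,
$$
\operatorname{Var}|z|^2=\sum_j\operatorname{Var}|X_j|^2+2\sum_{j\ne j'}\operatorname{tr}(T_jT_{j'})\le t+2\operatorname{tr}I\le5t.
$$
So $\mathbb ED^2\le5t\,2^h$. The Paley–Zygmund inequality gives
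$$
\mathbb P(D\ge\mathbb ED/2)\ge\frac{(\mathbb ED)^2}{4\,\mathbb ED^2}\ge\frac{c_0^2\,2^{-h}}{20}.
$$
A union bound over the $2^h$ sign patterns proves the claim with $c_1=c_0^2/20$. ∎

### S.3.2 The construction

Take $\gamma\le1/5$ for which (F5) holds, and take $c_1$ from Lemma S5 with $\eta=\gamma/200$. Consider a set-splitting instance with $n\le G^{1/4}$ variables, each lying in at least one and at most four sets.

**Parameters.** For a large universal integer $A$, put
$$
\delta=\max(4\varepsilon,AG^{-1/4}),\qquad h=\big\lfloor\tfrac18\log_2(G\delta^4)\big\rfloor,\qquad t=\Big\lfloor\frac{c_1^2h}{4\delta^2}\Big\rfloor,
$$
$$
\nu=\lceil\sqrt{n/t}\,\rceil,\qquad r=t\nu^2,\qquad p=r+t.
$$
We choose $A$ first and the constant $c$ in (4.1) afterwards. Condition (4.1) forces $G^{1/4}\ge1/c$, so $\delta\le Ac$ can be made as small as we wish. We may therefore assume $1\le h\le c_1t$ and $t\ge4$. Also $n\le r\le2n+2t$.

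Checking the two cases in the definition of $\delta$ gives $\kappa(G,\varepsilon)\le CAh/\delta$. On the other hand, $\delta t\ge c_1^2h/(8\delta)$. For small $c$ we thus have
$$
k\le\delta t/2,\qquad c_1\sqrt{th}\ge2\delta t.\tag{S.3}
$$
Finally, $16^h\le(G\delta^4)^{1/2}$, so
$$
\frac{p^2\,16^h}{G}\le C\,\frac{(t^2+n^2)\,16^h}{G}\le C\Big\{\frac{h^2}{(G\delta^4)^{1/2}}+\delta^2\Big\}.\tag{S.4}
$$
Since $G\delta^4\ge A^4$, the right side is arbitrarily small when $A$ is large and $c$ is small.

**Coordinates.** The $p$ coordinates consist of $t$ *anchors* $j$ and $r$ *variables* $i$. Assign $\nu^2$ variables to each anchor, and write $j(i)$ for the anchor of $i$. Place $\lfloor r/n\rfloor$ disjoint copies of the set-splitting instance on the variables. They use at least $r/2$ variables, so they contain between $r/8$ and $r$ sets. With $e_\iota$ the standard basis vectors, put $f_j=e_j$ for anchors and $f_i=\nu e_i$ for variables.

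**Groups.** There are three kinds.

- *Norm groups.* Each coordinate $\iota$ gives the matrix $2f_\iota f_\iota^\top$. Its weight is $1/(2t)$ for an anchor and $1/(2r)$ for a variable. All other groups have weight zero.
- *Set groups.* Each set $S$ and each choice of sign give the matrix $\frac14\sum_{i\in S}(f_{j(i)}\pm f_i)(f_{j(i)}\pm f_i)^\top$.
- *Test groups.* The remaining groups are independent copies of $(2/t)\,yy^\top$, where $y=\sum_j\sigma_jf_{\iota_j}$. The $\sigma_j$ are uniform signs. The index $\iota_j$ equals $j$ with probability $1/2$, and is otherwise uniform among the variables assigned to $j$. All these choices are independent.

There are at most $3p$ groups of the first two kinds. By (S.4), there are at least $G/2$ tests. Every group has rank at most $4\le r$, so $R_a^\star=0$ and $B=R_{\max}$.

For a projector $P$, write $I-P=UU^\top$ with $U^\top U=I$, and put $u_\iota=\sqrt2\,U^\top f_\iota$. The risks of the three kinds of group are
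$$
|u_\iota|^2,\qquad\frac18\sum_{i\in S}|u_{j(i)}\pm u_i|^2,\qquad\frac1t\Big|\sum_j\sigma_ju_{\iota_j}\Big|^2.\tag{S.5}
$$
The aggregate covariance is $I/t$, so $R(P)=\operatorname{tr}(I-P)/t$.

**Lemma S6 (Completeness).** *Some $H\in\mathcal F_r$ gives every group risk one. If the set-splitting instance is satisfiable, $H$ can be taken in $\mathcal P_r$.*

*Proof.* For $x\in\{\pm1\}^r$, let $U$ have the orthonormal columns
$$
2^{-1/2}\Big(e_j+\nu^{-1}\sum_{i:\,j(i)=j}x_ie_i\Big),\qquad j=1,\dots,t.
$$
Then $P_x=I-UU^\top$ has rank $r$, the anchor vectors $u_j$ are orthonormal, and $u_i=x_iu_{j(i)}$. By (S.5), every norm group and test group has risk one. The set groups have risks $1\pm\frac14\sum_{i\in S}x_i$. For the first claim, average $P_x$ over all $x$. For the second, choose $x$ to split every set. ∎

**Lemma S7 (Soundness).** *Suppose the set-splitting instance is $\gamma$-unsatisfiable. With probability at least $0.9$ over the tests, every projector $P$ of rank $r+k$ has $B(P)>1+\delta$.*

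*Proof.* It suffices to consider projectors for which all norm and set groups have risk at most $1+\delta$. Fix such a $P$. We show that a random test has risk above $1+\delta$ with probability at least $c_14^{-h}$.

Put $\rho_i=\langle u_i,u_{j(i)}\rangle$, and let $x_i\in\{\pm1\}$ be its sign, chosen arbitrarily if $\rho_i=0$. Call $i$ *weak* if $|\rho_i|<3/4$. Note that
$$
|u_{j(i)}+x_iu_i|^2\ge4|\rho_i|.
$$
A set that $x$ does not split has three variables of the same sign. If none of them were weak, one of its two groups would have risk at least $9/8>1+\delta$. So each unsplit set contains a weak variable. There are at least $\gamma r/8$ unsplit sets, and hence at least $\gamma r/32$ weak variables.

Let $X_j=\sigma_ju_{\iota_j}$. Then $|X_j|^2\le1+\delta\le2$, and its covariance is
$$
T_j=U^\top\Big(e_je_j^\top+\sum_{i:\,j(i)=j}e_ie_i^\top\Big)U.
$$
Thus $\sum_jT_j=I_{t-k}$. We also have $\operatorname{tr}(T_j^2)=\mathbb E\langle u_{\iota_j},u_{\iota_j'}\rangle^2$, where $\iota_j'$ is an independent copy of $\iota_j$. Each of these squared inner products is at most $(1+\delta)^2$. With probability $1/2$, the pair consists of the anchor and a uniform variable. If that variable is weak, the squared inner product is at most $9/16$. Summing over $j$,
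$$
\sum_j\operatorname{tr}(T_j^2)\le t\Big\{(1+\delta)^2-\frac12\cdot\frac\gamma{32}\cdot\frac7{16}\Big\}.
$$
Since $k\le\delta t/2$ and $\delta$ is small,
$$
\sum_{j\ne j'}\operatorname{tr}(T_jT_{j'})=t-k-\sum_j\operatorname{tr}(T_j^2)\ge\gamma t/200 .
$$
By Lemma S5 and (S.3), with probability at least $c_14^{-h}$,
$$
\Big|\sum_jX_j\Big|^2\ge t-k+2\delta t>(1+\delta)t .
$$

So for each such $P$, the open half-space $\{\Sigma:\operatorname{tr}((I-P)\Sigma)>1+\delta\}$ has probability at least $c_14^{-h}$ under the test distribution. By (S.4), the number of tests is large enough to apply (F4) with $D=p^2$ and $\alpha=c_14^{-h}$. With probability at least $0.9$, the tests meet all these half-spaces simultaneously. ∎

### S.3.3 Proof of Theorem 2

Let $J_0$ be the value of $J$ when all risks equal one, so that $J_0$ is $1$ or $1+\lambda$. Work on the event of Lemma S7, and let $P$ have rank $r+k$. Then $R_{\max}(P)=B(P)>1+\delta$ and $R(P)=1-k/t\ge1-\delta/2$. For $\lambda\ge1$,
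$$
R(P)+\lambda B(P)>1+\lambda+\lambda\delta/2\ge(1+\lambda)(1+\delta/4).
$$
Since $\delta\ge4\varepsilon$, all three criteria satisfy $J(P)>(1+\varepsilon)J_0$. The same holds for smaller ranks, because enlarging a subspace increases no risk.

For part 1, use the five four-element subsets of five variables. Their five sums add up to $4\sum_ix_i\ne0$, so this instance is $1/5$-unsatisfiable. Fix tests for which the event of Lemma S7 holds. Lemma S6 gives $\min_{\mathcal F_r}J\le J_0$, which proves the claim.

For part 2, take an instance from (F5) and delete any variable that lies in no set. Let $G=\max(n,n_0)^4$, where the constant $n_0$ is large enough for (4.1) to hold. The construction has rational entries and takes randomized polynomial time. Run the assumed algorithm, and accept if it returns a projector of rank at most $r+k$ with $J(P)\le(1+\varepsilon)J_0$. By Lemma S6, a satisfiable instance is accepted with probability at least $2/3$. A $\gamma$-unsatisfiable instance is accepted with probability at most $0.1$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

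## S.4 Proofs for Section 5: Dependence on the Target Rank and Estimation

### S.4.1 Proof of Theorem 3, part 1

We have $s(H)\le\operatorname{tr}H\le r$. After applying Lemma S1 if $r>\sqrt G$, we may assume $s(H)\le\bar r$. Note that $\ell\ge1$ and $\ell_0=\ell+2\log\bar r$.

If $\bar r\ge\ell$, then $\omega(\bar r)^2\le2\ell$ and $\ell_0\le3\sqrt{\bar r\ell}$. Proposition S1 with $s=\bar r$ gives the claim.

If $\bar r<\ell$, then $\ell\le\ell_0\le3\ell$ and $\bar r\le\sqrt{\bar r\ell}$. Lemma S2 with $s=\bar r$ gives the claim. ∎

### S.4.2 Proof of Theorem 3, part 2

We first build an instance with target rank $r_0\le r$, and then raise the rank to $r$.

*Random rank-one groups.* Put $K=r_0+k$, $\delta=k/K$ and $\Lambda=k\log(1+k/r_0)$. Let $v$ be uniform on the unit sphere of $\mathbb R^{2K}$, and let $P$ be a projector of rank $K$. Then $v^\top Pv$ has the $\mathrm{Beta}(K/2,K/2)$ law. So $1-2v^\top Pv$ has density $c_K(1-x^2)^{K/2-1}$ on $(-1,1)$, with $c_K\ge c\sqrt K$.

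Integrate this density over $(\delta,1)$. Substituting $x^2=\delta^2+(1-\delta^2)u^2$ and using $x\le\delta+u$ gives
$$
\mathbb P\Big(v^\top Pv<\frac{r_0}{2K}\Big)\ge c_K(1-\delta^2)^{K/2}\int_0^1(1-u^2)^{K/2-1}\frac{u}{\delta+u}\,du .
$$
Restrict the integral to $1/(2\sqrt K)\le u\le1/\sqrt K$, and use
$$
1+2\delta\sqrt K\le3e^{K\delta^2/2}\le3(1-\delta^2)^{-K/2}.
$$
The probability is then at least $c(1-\delta^2)^K$. Moreover,
$$
-K\log(1-\delta^2)\le K\log\{1+k^2/(r_0K)\}\le2\Lambda .
$$
For $k\le r_0$, the last step follows from $k^2/r_0\le2\Lambda$. For $k>r_0$, it follows from $k\le K\le2k$.

The probability is thus at least $ce^{-2\Lambda}$. Also $K^2\le r_0^2e^{2\Lambda}$. Apply (F4) to the matrices $vv^\top$. There is a universal $C_3\ge1$ such that, whenever
$$
G\ge C_3\,r_0^2\,e^{6\Lambda},\tag{S.6}
$$
some unit vectors $v_1,\dots,v_G$ satisfy
$$
\min_av_a^\top Pv_a<r_0/(2K)\quad\text{for every projector }P\text{ of rank }K.\tag{S.7}
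$$

*Choice of $r_0$.* Let $C_4=\sqrt{4eC_3}$ and $r_0=\lceil\bar r/C_4\rceil\le r$. We claim that $\log\{G/(C_3r_0^2)\}\ge\ell/2$. If $\bar r\ge C_4$, this follows from $r_0\le2\bar r/C_4$. Otherwise $r_0=1$, and it holds because $1\le c\,\pi(r,G)$ forces $G$ to be large.

Next write $\pi=\pi(r,G)$ and $z=\ell/\bar r$. If $z\le1$, then $\pi\le3\sqrt{\bar r\ell}$. If $z>1$, then $\pi\le C\ell/\log(2+z)$ and $\pi/\bar r\le2z$. In both cases $\pi\log(1+\pi/\bar r)\le C\ell$. For $k\le c\pi$ with $c$ small,
$$
\Lambda\le C_4\,k\log(1+k/\bar r)\le\ell/12 .
$$
This proves (S.6).

*Raising the rank.* On $\mathbb R^{2K}\oplus\mathbb R^{r-r_0}$, let $\Sigma_a=v_av_a^\top\oplus MI$ with $M>0$. These matrices have rank at most $r$, so regret equals risk. The matrix $H=\frac{r_0}{2K}I\oplus I$ lies in $\mathcal F_r$ and has $B(H)=1-r_0/(2K)$.

Suppose that for every $M$ some projector $P_M$ of rank $r+k$ had $B(P_M)\le B(H)$. Take a limit point of $P_M$ as $M\to\infty$. Its range contains $\mathbb R^{r-r_0}$, because the risks stay bounded. It therefore equals $P\oplus I$, where $P$ has rank $K$ and $v_a^\top Pv_a\ge r_0/(2K)$ for all $a$. This contradicts (S.7). So for some $M$, every projector of rank $r+k$, and hence of any smaller rank, has regret greater than $B(H)$. ∎

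### S.4.3 Proof of Corollary 2

Following Xu, Yang and Wood (2026), center the criterion as
$$
Q=R+\lambda B-\sum_aq_a\operatorname{tr}\Sigma_a,
$$
and let $\widehat Q$ be its empirical version. The regret of group $a$ is the sum of the $r$ largest eigenvalues of $\Sigma_a$, minus $\operatorname{tr}(H\Sigma_a)$. Weyl's inequality therefore gives, for every $H\in\mathcal C$,
$$
|\widehat Q(H)-Q(H)|\le\{(1+\lambda)\operatorname{tr}H+\lambda r\}\,e_n .
$$
Let $H^\star$ minimize $Q$ over $\mathcal F_r$. The projector $\widehat P_\lambda$ covers $\widehat H_\lambda$ for the empirical covariances, so
$$
\widehat Q(\widehat P_\lambda)\le\widehat Q(\widehat H_\lambda)\le\widehat Q(H^\star).
$$
Apply the error bound at $\widehat P_\lambda$ and at $H^\star$, and use $\operatorname{tr}\widehat P_\lambda\le r+C\pi(r,G)\le C(r+\log G)$. ∎
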